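\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Interim Instability at Every Full-Support Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnosti, Immorlica and Lucier showed that with three men, three women and uniformly random preferences, every matching mechanism invites a side contract among agents who know only their own preferences. We show that this failure extends to all full-support priors and all larger markets, and we determine how many agents it takes.

Suppose that each side has at least three agents and that the prior has full support on complete preference lists. Then every mechanism is blocked either by a pair or by \emph{every} coalition of $k$ men and $k$ women with $k\ge3$. When the sides have equal size, one stable mechanism is blocked by no other coalition, so the exact threshold is six agents. Over arbitrary priors it is four: there is a prior at which every mechanism is blocked by at most four agents, while three agents never block a stable mechanism. We also determine the market sizes for which an interim stable mechanism exists.
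\end{abstract}

\section{Introduction}

A clearing house for a labor market is useful only if workers and firms are willing to wait for it. In many markets they have preferred to sign contracts early, sometimes even when the clearing house would have produced a stable matching \citep{roth-xing}. With known preferences this should not happen, since no group can improve on a stable matching.

\citet{ail} proposed an explanation based on incomplete information. In their model, a group may sign a binding contract at the \emph{interim} stage, when each member knows only his or her own preferences. A member signs only if the contract stochastically dominates the clearing house, given that the others also sign. They proved that no mechanism is immune to such contracts. Their proof uses three agents on each side, a uniform prior, and a contract among all six agents. They also proved that a single pair never blocks a stable mechanism.

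These results leave a designer some hope. The uniform prior is perfectly symmetric, and the proof relies on this symmetry to cancel each agent's losses against her gains. A clearing house facing any other prior might be safe. Moreover, nothing was established about interim coalitions of three, four or five agents, or about whether a small group can block inside a large market.

Our main finding (Theorem~\ref{thm:main}) is that \emph{no full-support prior is safe}. Consider any market with at least three agents on each side, and any prior with full support on complete preference lists. The prior may be correlated, asymmetric, or arbitrarily close to complete information. If a mechanism sometimes separates two agents who rank each other first, then those two agents block it. If it never does, then it is blocked by every set of three men and three women, and by every larger set with equally many of each.

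This description is exact. In markets with sides of equal size, we construct a stable mechanism that no other coalition can block at any such prior (Theorem~\ref{thm:converse}). In particular, six cannot be replaced by five. The restriction to at least three agents on each side cannot be relaxed either (Theorem~\ref{thm:size}).

If the prior need not have full support, then smaller groups suffice. We give a prior on six profiles at which every mechanism is blocked by at most four agents, and we show that three agents never block a stable mechanism (Theorem~\ref{thm:four}). Finally, we observe that the ex-ante stage behaves differently: for each prior, some mechanism resists all contracts signed before agents learn their preferences.

\section{Related Work}

One line of work on incomplete information asks whether agents report truthfully to a stable clearing house \citep{roth89,ehlers-masso,fry}. We set that question aside by letting mechanisms observe preferences. A second line asks when a given matching survives the inferences that agents draw from it \citep{lmps,bikhchandani,liu,li}. There, deviations take place once the matching is known, whereas our agents must commit before it is computed.

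For a fixed preference profile, \citet{manjunath} and \citet{dogan-yildiz} study lotteries over matchings under stochastic dominance. In that setting, a lottery over stable matchings cannot be blocked. Improving a lottery by trading probability along a cycle is an idea of \citet{bm}; our cycles pass through several different profiles. The distinction between ex-ante and interim improvements goes back to \citet{wilson} and \citet{hm}. Blocking by self-selected sets of types also appears in the credible core of \citet{dutta-vohra}, and \citet{pv} study the blocking of trading mechanisms with transfers. Our ex-ante observation is a routine use of the theorem of \citet{scarf}; see \citet{forges} for a related result with transfers.

The closest work is that of \citet{ail}, whose model and definitions we use. We know of no later strengthening of their interim impossibility theorem. The exchange of partners in our Theorem~\ref{thm:main} comes from their Example~2. What we add there is a way to carry it out at any full-support prior, inside any coalition of the right shape, against a mechanism that may match members to outsiders. Our Lemmas~\ref{lem:mutual} and~\ref{lem:one} adapt their Lemmas~3 and~4, and our Example~\ref{ex:four} combines the exchanges in their Examples~2 and~3. They also give deviations by two and by four agents, but those take place ex-ante.

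\section{Model and Notation}

There are finite, non-empty sets $M$ of men and $W$ of women, and $A=M\cup W$. For a matching $\mu$, we write $\mu(a)$ for the partner of $a$, with $\mu(a)=a$ if $a$ is unmatched. The \emph{type} $P_a$ of agent $a$ is a strict ranking of the other side together with the option of being unmatched. We write $P_a(b)$ for the rank of $b$, where rank one is best. Partner $b$ is \emph{acceptable} if $P_a(b)<P_a(a)$, and a type is \emph{complete} if all partners are acceptable. Let $\cP$ be the set of all profiles of types, and $\cP^+$ the set of profiles of complete types. A \emph{prior} $\psi$ is a distribution on $\cP$.

A matching is \emph{stable} if nobody has an unacceptable partner and no man and woman prefer each other to their outcomes. At every profile there is a \emph{men-optimal} stable matching, which gives each man his best outcome among all stable matchings \citep{gs}.

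A \emph{mechanism} $\phi$ assigns a random matching $\phi(P)$ to each profile. It is \emph{stable} if $\phi(P)$ is always a stable matching. It is \emph{individually rational at $\psi$} if it never assigns an unacceptable partner at a profile in $\supp\psi$. When $\supp\psi\subseteq\cP^+$, every mechanism is individually rational at $\psi$.

A \emph{coalition} is a non-empty set $C\subseteq A$, and the other agents are \emph{outsiders}. A \emph{contract} for $C$ is a mechanism that never matches a member of $C$ to an outsider. For random ranks $X$ and $Y$, we write $X\succ Y$ if $\Pr(X\le r)\ge\Pr(Y\le r)$ for all $r$, with strict inequality for some $r$.

\begin{definition}[Interim Stability]\label{def:interim}
Fix $\phi$ and $\psi$. A {\bf proposal} for $C$ consists of a contract $\phi'$ and a non-empty set $\cR_a$ of types for each $a\in C$. A type $\tau$ of $a\in C$ {\bf gains} if the event
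\[\{P: P_a=\tau \text{ and } P_b\in\cR_b \text{ for all } b\in C\setminus\{a\}\}\]
has positive probability and, conditional on this event, $P_a(\phi'(P)(a))\succ P_a(\phi(P)(a))$.

The proposal is {\bf profitable} if every type in every $\cR_a$ gains. Coalition $C$ {\bf blocks $\phi$ at $\psi$} if it has a profitable proposal in which no other type gains. Mechanism $\phi$ is {\bf interim stable at $\psi$} if no coalition blocks it at $\psi$, and {\bf interim stable} if this holds for every $\psi$.
\end{definition}

This is Definition~5 of \citet{ail}, with the non-emptiness of the sets $\cR_a$ made explicit. We think of $\cR_a$ as the types of $a$ who sign. Given a proposal, we write
\[E=\{P\in\supp\psi : P_a\in\cR_a\text{ for all }a\in C\}\]
for the event that all members sign.

\begin{definition}[Ex-Ante Stability]
Mechanism $\phi$ is {\bf ex-ante stable at $\psi$} if no coalition $C$ has a contract $\phi'$ such that $P_a(\phi'(P)(a))\succ P_a(\phi(P)(a))$ for all $a\in C$, when $P$ is drawn from $\psi$.
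\end{definition}

\section{Results}

We first record three lemmas that are used throughout. The first lets us ignore the types who do not sign.

\begin{lemma}\label{lem:proposal}
Suppose that $C$ has a profitable proposal. If $\phi$ is individually rational at $\psi$, or if $\psi(E)=1$, then $C$ blocks $\phi$ at $\psi$.
\end{lemma}
\begin{proof}
If $\psi(E)=1$, then types outside $\cR_a$ have probability zero and do not gain. If $\phi$ is individually rational, change the contract so that it leaves everyone unmatched outside $E$. Types in $\cR_a$ still gain. Any other type is now unmatched for sure, which cannot dominate an individually rational lottery.
\end{proof}

Say that $\phi$ \emph{respects mutual first choices at $\psi$} if, at every profile in $\supp\psi$, a man and woman who rank each other first are matched with probability one. Every stable mechanism has this property.

\begin{lemma}\label{lem:mutual}
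If $\phi$ is individually rational at $\psi$ and does not respect mutual first choices at $\psi$, then a pair blocks $\phi$ at $\psi$.
\end{lemma}
\begin{proof}
Suppose that the property fails for $m$ and $w$ at $P$. Take $\cR_m=\{P_m\}$, $\cR_w=\{P_w\}$, and the contract that always matches $m$ with $w$. Both types gain, and Lemma~\ref{lem:proposal} applies.
\end{proof}

\begin{lemma}\label{lem:one}
At any prior, a coalition with at most one man or at most one woman has no profitable proposal against a stable mechanism.
\end{lemma}
\begin{proof}
A stable mechanism $\phi$ is individually rational, so a coalition drawn from one side cannot gain. By symmetry, suppose that $C$ consists of one man $m$ and some women. A type of a woman $w\in C$ can gain only if she finds $m$ acceptable. The contract then gives her nothing better than $m$, so by dominance $\phi$ gives her nothing better than $m$ on $E$. By stability, $m$ weakly prefers his outcome under $\phi$ to $w$ throughout $E$. This holds for every woman in $C$, and he also weakly prefers that outcome to being unmatched. Hence no type of $m$ gains.
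\end{proof}

\subsection{Interim Stability at Full-Support Priors}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $|M|,|W|\ge3$, and let $\psi$ be any prior with $\cP^+\subseteq\supp\psi$. Let $\phi$ be any mechanism that is individually rational at $\psi$ (which is no restriction if $\supp\psi=\cP^+$).
\begin{enumerate}
\item[(a)] If $\phi$ does not respect mutual first choices at $\psi$, then a pair blocks $\phi$ at $\psi$.
\item[(b)] Otherwise, every coalition of $k$ men and $k$ women with $k\ge3$ blocks $\phi$ at $\psi$.
\end{enumerate}
In particular, $\phi$ is blocked at $\psi$ by a coalition of at most six agents.
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:mutual}. For (b), fix such a coalition $C$. Let $\cR_a$ consist of the complete types whose top $k$ choices are the members of $C$ on the other side.

Define a contract $\phi_0$ as follows. Run $\phi$, keep the pairs that lie inside $C$, and pair the remaining men of $C$ with the remaining women of $C$ in some fixed way. Outsiders are left unmatched. On $E$, a member whose outcome changes moves from a rank worse than $k$ to a rank at most $k$. Thus $\phi_0$ is weakly better than $\phi$ for every member at every profile in $E$. It remains to improve strictly on $\phi_0$ for every signing type.

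Call $P\in E\cap\cP^+$ \emph{special} if the members of $C$ can be labeled $m_1,\dots,m_k,w_1,\dots,w_k$ so that $m_i$ and $w_i$ rank each other first for all $i\ge3$, and
\[\begin{array}{ll@{\hspace{.6in}}ll}
P_{m_1}: & w_1,\ w_2,\ \dots & P_{w_1}: & m_1,\ m_2,\ \dots\\
P_{m_2}: & w_1,\ *,\ w_2,\ \dots & P_{w_2}: & m_1,\ *,\ m_2,\ \dots
\end{array}\]
Here $*$ stands for an arbitrary second choice. A special profile determines $m_2$ and $w_2$, since they are the only members not in a pair of mutual first choices. It therefore also determines $m_1$, $w_1$, and the pairing of the rest. Call $m_1,w_1$ the \emph{donors} and $m_2,w_2$ the \emph{recipients}.

Because $\phi$ respects mutual first choices, at a special profile $\phi_0$ matches $m_i$ with $w_i$ for all $i$. Replacing $m_1w_1,m_2w_2$ by $m_1w_2,m_2w_1$ moves each donor from rank 1 to rank 2, and each recipient from rank 3 to rank 1.

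Fix $a\in C$ and $\tau\in\cR_a$. We claim that among special profiles with $P_a=\tau$, those in which $a$ is a donor and those in which $a$ is a recipient are equally numerous. By symmetry, let $a$ be a man. In either role, $\tau$ determines $w_1$ and $w_2$, and both belong to $C$ because $k\ge3$. To complete the profile, we choose the other man in $\{m_1,m_2\}$, a pairing of the remaining members, and the types of all agents other than $a$. The two counts differ only in the constraint on the other man: his first and third choices are prescribed in one case, and his first and second in the other. These constraints allow equally many types. This proves the claim. Write $N>0$ for the common number.

Let $\varepsilon=\min_{P\in\cP^+}\psi(P)>0$. Let $\phi'$ agree with $\phi_0$, except that at each special profile $P$ it makes the above replacement with probability $\varepsilon/\psi(P)$. Each special profile then contributes a replacement with total probability exactly $\varepsilon$. For type $\tau$, mass $\varepsilon N$ moves from rank 1 to rank 2, and mass $\varepsilon N$ moves from rank 3 to rank 1. The net effect is to move mass $\varepsilon N$ from rank 3 to rank 2. Hence every signing type gains, and Lemma~\ref{lem:proposal} completes the proof.
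\end{proof}

Intuitively, a contract that can randomize supplies its own symmetry: it trades rarely at likely profiles and often at unlikely ones. Note that if $|M|=|W|$ and $\supp\psi=\cP^+$, then the contract for $C=A$ is signed by every agent with probability one. Note also that individual rationality enters only through Lemma~\ref{lem:proposal}. Without it, the coalitions in (a) and (b) still have profitable proposals.

We next show that the list of coalitions in Theorem~\ref{thm:main}(b) cannot be enlarged.

\begin{theorem}\label{thm:converse}
There is a deterministic stable mechanism $\phi^*$ with the following properties.
\begin{enumerate}
\item[(a)] If $\supp\psi$ is $\cP^+$ or $\cP$, then no coalition of at most four agents blocks $\phi^*$ at $\psi$.
\item[(b)] If $\supp\psi=\cP^+$ and $|M|=|W|$, then a coalition blocks $\phi^*$ at $\psi$ if and only if it consists of $k$ men and $k$ women for some $k\ge3$.
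\end{enumerate}
\end{theorem}

The difficult case is a coalition $C$ of two men and two women, for which we need some terminology. Suppose that each $a\in C$ ranks first a member $t(a)$ of $C$ from the other side, and let $s(a)$ be the remaining member from that side. Say that $a$ is \emph{flexible} if $s(a)$ is acceptable, and that $a$ has a \emph{gap} if she ranks some outsider above $s(a)$. A matching \emph{pleases} $a$ if she strictly prefers her outcome both to $s(a)$ and to being unmatched.

Let $g(\mu)$ be the number of members pleased by $\mu$. Call a matching \emph{internal} if it matches no member to an outsider. An internal matching pleases $a$ exactly when it gives her $t(a)$. Let $K$ be the maximum of $g$ over internal matchings; it depends only on the members' types. Directly from stability, we have:
\begin{quote}
$(*)$ If $\mu$ is stable, $b=t(a)$, $a=s(b)$, and $b$ is flexible, then $\mu(a)=b$ or $\mu$ pleases $b$.
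\end{quote}

\begin{lemma}\label{lem:tight}
Let $\phi$ be stable, and let $C$ consist of two men and two women. Consider a profitable proposal, at any prior, in which every signing type ranks first a member of $C$ from the other side. Then:
\begin{enumerate}
\item[(i)] Every signing type is flexible.
\item[(ii)] At every $P\in E$, all realizations $\mu$ of $\phi(P)$ and $\nu$ of $\phi'(P)$ satisfy $g(\mu)=g(\nu)=K$.
\item[(iii)] For some $P\in E$, some such $\mu$ and $\nu$, and some $a\in C$ with a gap, $\nu(a)=t(a)\ne\mu(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $P$ from $\psi$ conditioned on $E$, and then draw $\mu$ from $\phi(P)$ and $\nu$ from $\phi'(P)$ independently. Since $\mu$ gives no member an unacceptable partner, dominance implies that $\nu$ does not either. Let $h$ count the pleased members who are flexible.

Take any internal matching $\lambda$ that gives no member an unacceptable partner. We claim that each pair $\{a,b\}\subseteq C$ matched by $\lambda$ contributes at least as much to $h(\mu)$ as to $h(\lambda)$. If $a$ and $b$ rank each other first, then $\mu$ also matches them. If neither ranks the other first, then they contribute nothing to $h(\lambda)$. Otherwise, say $b=t(a)$ and $a=s(b)$, so that $b$ is flexible. The pair contributes to $h(\lambda)$ only if $a$ is flexible, and then it contributes one. In that case $(*)$ shows that it contributes at least one to $h(\mu)$. This proves the claim, and so $h(\mu)\ge h(\lambda)$. In particular, $h(\mu)\ge h(\nu)$.

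On the other hand, for a given type, being pleased means receiving a rank better than some threshold. By dominance, every signing type is at least as likely to be pleased by $\nu$ as by $\mu$. Summing over flexible types gives $\mathbb{E}\,h(\nu)\ge\mathbb{E}\,h(\mu)$. All of these inequalities must therefore be equalities. That is, $h(\mu)=h(\nu)$ always, each pair of $\nu$ contributes equally to the two counts, and each flexible type is equally likely to be pleased by $\mu$ and by $\nu$.

For (i), suppose that $a$ has a signing type that is not flexible. If $\nu(a)\ne t(a)$, then $\nu$ leaves $a$ unmatched, which is no better than $\mu$. Now suppose that $\nu(a)=t(a)=b$. If $t(b)=a$, then $\mu(a)=b$. If not, then $b$ is flexible and the pair contributes nothing to $h(\nu)$. So $\mu$ does not please $b$, and $(*)$ again gives $\mu(a)=b$. This type never does better under $\nu$, and so does not gain, a contradiction.

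By (i), we have $h=g$, and we may take $\lambda$ to be any internal matching. Thus $g(\mu)\ge K\ge g(\nu)=g(\mu)$, which is (ii).

For (iii), suppose first that $\mu$ never gives any member $a$ an outsider whom she prefers to $s(a)$. Then $\mu$ always pairs the four members with each other. Otherwise, some man and some woman of $C$ would both lack a partner in $C$, and they would prefer each other to their outcomes. So each type receives $t(a)$ or $s(a)$ under $\mu$. Under $\nu$ she receives $t(a)$ with the same probability, and otherwise nothing better than $s(a)$. No type gains, a contradiction.

Hence some type $\tau$ of some member $a$ receives such an outsider with positive probability. This type has a gap, and
\[\Pr(\mu(a)=t(a)\mid P_a=\tau)<\Pr(\mu\text{ pleases }a\mid P_a=\tau)=\Pr(\nu(a)=t(a)\mid P_a=\tau).\]
Statement (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
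We first construct $\phi^*$. A \emph{square} is a set of two men and two women whose first choices form a cycle $a\to b\to a'\to b'\to a$. Distinct squares are disjoint. The side $\{b,b'\}$ is \emph{closed} if both $b$ and $b'$ rank $a$ and $a'$ in their first two positions.

Suppose that $\{b,b'\}$ is closed. Any stable matching gives $b$ an outcome at least as good as $a$, and $b'$ an outcome at least as good as $a'$. It therefore pairs the four agents with each other. Rematching them as $ab,a'b'$ preserves stability: $a$ and $a'$ get their first choices, $b$ and $b'$ could improve only with $a'$ and $a$ respectively, and nobody else is affected.

Let $\phi^*$ start from the men-optimal stable matching and, in each square whose men are closed, give the women their first choices. By the previous paragraph, $\phi^*$ is stable. That paragraph also shows that if the women of a square are closed, then the men-optimal matching gives its men their first choices. Thus:
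\begin{quote}
$(**)$ If exactly one side of a square is closed, then $\phi^*$ gives the other side its first choices.
\end{quote}

We now prove (a). By Lemma~\ref{lem:one}, it is enough to rule out a profitable proposal for a coalition $C$ of two men and two women. Suppose that there is one. A type who ranks being unmatched first cannot gain. Nor can a type who ranks an outsider first: by full support, that outsider ranks her first with positive conditional probability, and then $\phi^*$ matches them. So Lemma~\ref{lem:tight} applies.

Take $P,\mu,\nu$ and $a$ as in part (iii) of that lemma. Let $b=t(a)$, and let $a'$ and $b'$ be the other members on the sides of $a$ and $b$. Since $\mu(a)\ne b$, we have $t(b)=a'$.

To \emph{open} the gap of a member, choose an outsider whom she ranks above $s(\cdot)$, and give him a complete type that ranks her first. Every stable matching then pleases her. We may open the gaps of one man and one woman simultaneously. The resulting profile lies in $E$ and has the same value of $K$. By (ii), the outcome of $\phi^*$ there pleases exactly $K$ members. We contradict this in each of three cases.
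\begin{enumerate}
\item \emph{$t(a')=b$.} Since $\nu(a)=b$, the matching $\nu$ pleases neither $a'$ nor $b$. Hence $K=g(\nu)\le2$. After we open the gap of $a$, the mechanism pleases $a$ and the mutual first choices $a'$ and $b$.

\item \emph{$t(a')=b'$ and $t(b')=a'$.} Since $\nu$ does not please $b$, we have $K=g(\nu)\le3$. By $(*)$, $\mu$ pleases $b$. As $\mu$ matches $a'$ with $b'$, the partner of $b$ is an outsider, so $b$ has a gap. After we open the gaps of $a$ and $b$, the mechanism pleases all four members.

\item \emph{$t(a')=b'$ and $t(b')=a$.} Now $C$ is a square, so $K\le2$. If neither $b$ nor $b'$ has a gap, then by (i) their side is closed. The side of $a$ is not closed, so $(**)$ gives $\mu(a)=b$, which is false. Hence $b$ or $b'$ has a gap. Open it together with the gap of $a$, so that both of these agents are pleased. One of the two remaining members is the first choice of the other, so by $(*)$ at least one of them is pleased as well.
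\end{enumerate}
This proves (a).

For (b), note that when $|M|=|W|$, a stable matching at a complete profile leaves nobody unmatched. A coalition with unequal sides always leaves some member unmatched. Some signing type then receives her worst outcome with positive probability, and does not gain. Coalitions with equal sides are covered by (a) when $k\le2$, and by Theorem~\ref{thm:main}(b) when $k\ge3$.
\end{proof}

When the support is all of $\cP$, agents can find partners unacceptable, and this helps them to block. Appendix~\ref{app:five} shows that every stable mechanism is then blocked by every coalition of two men and three women. Together with Theorem~\ref{thm:converse}(a), this makes five the exact threshold for stable mechanisms at such priors.

\subsection{Interim Stability at Arbitrary Priors}

The proof of Theorem~\ref{thm:converse} relies on the fact that any outsider might turn out to be available. Without full support, four agents can be enough.

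\begin{theorem}\label{thm:four}
Let $|M|,|W|\ge3$. There is a prior on $\cP^+$ at which every mechanism is blocked by a coalition of at most four agents. In contrast, no coalition of at most three agents blocks a stable mechanism at any prior.
\end{theorem}

\begin{proof}
The second statement follows from Lemma~\ref{lem:one}. For the first, we use the following prior.

\begin{example}\label{ex:four}
Each member of $C=\{m_1,m_2,w_1,w_2\}$ has two complete types, $N$ and $G$. For $\{i,j\}=\{1,2\}$, they begin as follows and continue in a fixed order:
\[\begin{array}{c@{\hspace{.4in}}l@{\hspace{.4in}}l}
 & \text{type }N & \text{type }G\\
m_i & w_i,\ w_j,\ w_3 & w_j,\ w_3,\ w_i\\
w_i & m_i,\ m_j,\ m_3 & m_j,\ m_3,\ m_i
\end{array}\]
The prior is uniform on six complete profiles.
\begin{itemize}
\item At $D_i$, for $i=1,2$, agents $m_i$ and $w_i$ have type $G$ and the other two members have type $N$. Agents $m_3$ and $w_3$ rank each other first.
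\item At $S_a$, for $a\in C$, agent $a$ has type $G$ and the other three members have type $N$. The second choice of $a$ (either $m_3$ or $w_3$) ranks $a$ first.
\end{itemize}
The remaining preferences of outsiders are arbitrary complete lists.
\end{example}

Suppose that no pair blocks $\phi$. By Lemma~\ref{lem:mutual}, $\phi$ respects mutual first choices. At $D_i$, it forms the pairs $m_jw_j$ and $m_3w_3$, so $m_i$ and $w_i$ receive rank 3 or worse.

Next consider $S_a$ with $a\in\{m_i,w_i\}$, and let $o$ be the second choice of $a$. Again $\phi$ matches $m_j$ with $w_j$, so $a$ does not receive her first choice. Agent $a$ has type $G$ only at $S_a$ and $D_i$, and the type of $o$ differs between these two profiles. So the types of $a$ and $o$ at $S_a$ jointly identify the profile. It follows that $\phi$ matches $a$ with $o$ for sure at $S_a$; otherwise, by Lemma~\ref{lem:proposal}, they would block by agreeing to match. The other agent in $\{m_i,w_i\}$ therefore receives rank 3 or worse.

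Let both types of each member sign. The contract $\phi'$ forms $m_1w_2,m_2w_1$ at $D_1$ and $D_2$, and forms $m_1w_1,m_2w_2$ at all other profiles. The ranks received by $m_1$ are as follows.
\[\begin{array}{l@{\hspace{.3in}}cc@{\hspace{.4in}}cccc}
\toprule
\text{profile} & D_1 & S_{m_1} & D_2 & S_{w_1} & S_{m_2} & S_{w_2}\\
\text{type of }m_1 & G & G & N & N & N & N\\
\midrule
\text{rank under }\phi & \ge3 & 2 & 1 & \ge3 & 1 & 1\\
\text{rank under }\phi' & 1 & 3 & 2 & 1 & 1 & 1\\
\bottomrule
\end{array}\]
Both types gain. The other three members have the same table after relabeling, and $\psi(E)=1$. Hence $C$ blocks $\phi$.
\end{proof}

In this example, the two types of each agent help one another. At $D_i$, type $N$ gives up one position so that type $G$ can rise by at least two. At $S_a$, the roles are reversed. An agent who knows her own type still does not know which of these trades she will be part of.

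It remains to ask how small a market must be for the impossibility to disappear.

\begin{theorem}\label{thm:size}
An interim stable mechanism exists if and only if $\min(|M|,|W|)=1$ or $|M|=|W|=2$. A mechanism that is interim stable at every prior on $\cP^+$ exists if and only if $\min(|M|,|W|)\le2$.
\end{theorem}

\begin{proof}
By symmetry, let $|M|\le|W|$. If $|M|\ge3$, both negative claims follow from Theorem~\ref{thm:four}. If $|M|=1$, every stable mechanism is interim stable by Lemma~\ref{lem:one}.

If $|M|=|W|=2$, then only the grand coalition could block a stable mechanism. No signing type ranks being unmatched first, so Lemma~\ref{lem:tight}(iii) would give a member with a gap. This is impossible, as there are no outsiders.

Finally, let $|M|=2$ and $|W|\ge3$. Suppose that $\phi$ is interim stable. Then it satisfies the hypothesis of Lemma~\ref{lem:five} in Appendix~\ref{app:five}. By that lemma and Lemma~\ref{lem:proposal}, it is blocked at the uniform prior on the set $Q$ constructed there, a contradiction.

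For priors on $\cP^+$, however, the men-optimal stable mechanism is safe. If the two men have different first choices, it gives both their first choices. Otherwise it gives one his first choice and the other his second. It thus maximizes, at every profile, the number of men who receive their first choice. By Lemma~\ref{lem:one}, a blocking coalition contains both men. By dominance, no signing type of a man becomes less likely to receive his first choice, and so by maximality none becomes more likely. Since the men never receive worse than their second choices, none of their types gains.
\end{proof}

\subsection{Ex-ante Stability}

\citet{ail} also show that no single mechanism resists ex-ante deviations by pairs at all priors. One might expect that this result, too, holds prior by prior. It does not.

\begin{theorem}\label{thm:exante}
For every prior $\psi$, some mechanism is ex-ante stable at $\psi$. However, if $|M|=|W|\ge3$ and $\supp\psi=\cP^+$, then no such mechanism respects mutual first choices at $\psi$.
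\end{theorem}

\begin{proof}
We use the following theorem of \citet{scarf}. For each coalition $C$, let $U(C)\subseteq\mathbb{R}^C$ be non-empty and compact, and let $V(C)$ be the set of $x\in\mathbb{R}^A$ with $x_C\le u$ for some $u\in U(C)$. Suppose that $\bigcap_{C:\delta_C>0}V(C)\subseteq V(A)$ whenever non-negative weights $\delta_C$ satisfy $\sum_{C\ni a}\delta_C=1$ for all $a$. Then there is $x\in V(A)$ such that no $C$ and $u\in U(C)$ satisfy $u_a>x_a$ for all $a\in C$.

Let an agent's payoff be minus her expected rank, and let $U(C)$ be the polytope of payoff vectors achieved by contracts for $C$. Given weights as above and a contract $\phi_C$ for each $C$, set
\[z_P(m,w)=\sum_{C\ni m,w}\delta_C\Pr\big(\phi_C(P)(m)=w\big).\]
The row and column sums of $z_P$ are at most one. By the Birkhoff--von Neumann theorem, $z_P$ is the matrix of match probabilities of some random matching $\phi(P)$. Under $\phi$, the lottery of each agent $a$ is the $\delta$-weighted average of her lotteries under the contracts $\phi_C$ with $C\ni a$. This verifies Scarf's hypothesis. Hence there is a mechanism against which no coalition can strictly lower the expected rank of every member. Since $X\succ Y$ implies $\mathbb{E}X<\mathbb{E}Y$, this mechanism is ex-ante stable at $\psi$.

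For the second statement, suppose that $\phi$ respects mutual first choices, and take $C=A$ in the proof of Theorem~\ref{thm:main}(b). Every type in the support signs and gains. Averaging over types shows that every agent gains ex-ante.
\end{proof}

\section{Discussion}

We have strengthened the interim impossibility theorem of \citet{ail} in two respects. First, it holds at every full-support prior and in every market with at least three agents per side. Thus a clearing house cannot escape it by learning the prior, or by facing only a little uncertainty.

Second, we now know how large a blocking coalition must be. With complete lists and sides of equal size, the threshold is six at every full-support prior, and four at the worst prior. A designer who expects that at most five agents can coordinate may use $\phi^*$, which requires no knowledge of the prior beyond its having full support.

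These results concern the existence of profitable contracts, and not their value. The gains in Theorem~\ref{thm:main} can be very small, and in a large market a given group of six will rarely have the types needed to sign. As in the original model, contracts also observe their members' true preferences. They need not observe those of outsiders, since averaging a contract over the outsiders' types, given the members' types, changes no member's lottery.

Two questions about the threshold remain. When the support is all of $\cP$ and each side has at least three agents, our bounds for individually rational mechanisms that need not be stable are five and six. With complete lists and sides of unequal size, they are again five and six. It would also be interesting to know what happens when contracts must elicit preferences truthfully.

\appendix

\section{Unacceptable Partners}\label{app:five}

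This appendix shows that two men and three women can block when agents may prefer to remain unmatched.

\begin{lemma}\label{lem:five}
Let $C=\{m_1,m_2,w_1,w_2,w_3\}$. There is a set $Q$ of 36 profiles with the following property. Suppose that no single agent and no man--woman pair blocks $\phi$ at any prior concentrated on one profile. Then $C$ has a profitable proposal against $\phi$ at every prior whose support contains $Q$, and for this proposal $Q\subseteq E$.
\end{lemma}

Every stable mechanism satisfies the hypothesis, by Lemma~\ref{lem:one}. So by Lemma~\ref{lem:proposal}, $C$ blocks every stable mechanism at every prior with support $\cP$.

\begin{proof}
We describe a type by its ordered list of acceptable partners, fixing one type for each agent and list. For each man, $\cR_a$ consists of the six orderings of $w_1,w_2,w_3$. For each woman, it consists of the two \emph{long} lists $(m_1,m_2)$ and $(m_2,m_1)$, and the two \emph{short} lists $(m_1)$ and $(m_2)$.

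\begin{example}\label{ex:five}
In the three profiles below, every outsider has a fixed type that ranks being unmatched first.
\[\begin{array}{c@{\hspace{.3in}}l@{\hspace{.3in}}l@{\hspace{.3in}}l}
\toprule
 & Q_1 & Q_2 & Q_3\\
\midrule
m_1 & w_1,w_2,w_3 & w_1,w_2,w_3 & w_1,w_2,w_3\\
m_2 & w_1,w_3,w_2 & w_1,w_2,w_3 & w_1,w_2,w_3\\
w_1 & m_1,m_2 & m_1,m_2 & m_1,m_2\\
w_2 & m_1,m_2 & m_1 & m_1,m_2\\
w_3 & m_1 & m_1 & m_2,m_1\\
\midrule
\text{outcome of }\phi & m_1w_1,\ m_2w_2 & m_1w_1 & m_1w_1,\ m_2w_2\\
\text{alternative} & m_1w_2,\ m_2w_1 & m_1w_2,\ m_2w_1 & m_1w_1,\ m_2w_3\\
\text{weight} & 1 & 1 & 2\\
\bottomrule
\end{array}\]
Let $Q$ consist of the images of these profiles under the 12 relabelings of the men and women in $C$.
\end{example}

The 36 profiles are distinct. Indeed, $Q_1,Q_2,Q_3$ have different numbers of short lists, and each relabeling can be recovered from the unique pair of mutual first choices and the list of the man in that pair.

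We first check that $\phi$ has the stated outcomes. Apply the hypothesis to the prior concentrated on the profile in question. Each outsider is unmatched for sure, since otherwise he or she would block alone. Next, $m_1$ and $w_1$ are matched for sure, since otherwise they would block. A woman with list $(m_1)$ now has no acceptable partner left, so she too is unmatched for sure. This settles $Q_2$. At $Q_1$ and $Q_3$, agents $m_2$ and $w_2$ are each other's best remaining options, so they are matched for sure. The same reasoning applies after relabeling.

Let $\phi_0$ run $\phi$ and dissolve all pairs that involve an outsider. On $E$, members find outsiders unacceptable, so $\phi_0$ is weakly better than $\phi$ for each of them. On $Q$, the two mechanisms agree. Let $\varepsilon=\frac12\min_{P\in Q}\psi(P)$. The contract $\phi'$ agrees with $\phi_0$, except that at a profile $P\in Q$ of weight $c$, it uses the relabeled alternative with probability $c\varepsilon/\psi(P)$.

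The alternatives change ranks as follows, where $\emptyset$ means unmatched.
\[\begin{array}{l@{\hspace{.3in}}l@{\hspace{.3in}}l@{\hspace{.3in}}l}
\toprule
 & \text{men} & \text{long lists} & \text{short lists}\\
\midrule
Q_1 & 1\to2,\ \ 3\to1 & 1\to2,\ \ 2\to1 & \\
Q_2 & 1\to2,\ \ \emptyset\to1 & 1\to2 & \emptyset\to1\\
Q_3\text{ (counted twice)} & 2\to3 & 2\to\emptyset,\ \ \emptyset\to1 & \\
\midrule
\text{net change} & \emptyset\to3 & 2\to1 & \emptyset\to1\\
\bottomrule
\end{array}\]
Each column corresponds to a class of (agent, list) pairs, and the relabelings act transitively on each class. In a class of size $n$, exactly $12/n$ relabelings carry any given pair to any other. So every signing type in that class experiences the net change in its column, with mass $12\varepsilon/n$. Each net change is a strict improvement, and hence every signing type gains.
\end{proof}

\end{document}
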